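\documentclass[oneside]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\pcf}{pcf}

\begin{document}

\title{On covering numbers and the number of Dedekind cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dedekind cuts, trees, covering numbers, cardinal arithmetic}

\begin{abstract}
Let $\ded\kappa$ be the least upper bound on the number of cuts in a
linear order of infinite size $\kappa$. Chernikov and Shelah deduced
from PCF theory that four iterations of $\ded$ lead from $\kappa$ to
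at least $2^{\kappa}$. We give a short, self-contained proof which
uses only transfinite recursion and counting. It shows that already
$2^{\kappa}\leq\ded(\ded\kappa)$, and this number of iterations is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Given an infinite cardinal $\kappa$, put
\[
\ded\kappa=\sup\{\lambda:\text{some linear order of size}\leq\kappa
\text{ has }\lambda\text{ cuts}\},
\]
where a cut is identified with an initial segment. This is also the
supremum of the sizes of linear orders having a dense subset of size
at most $\kappa$ (see \cite[Proposition 6.5]{CKS}). One always has
$\kappa<\ded\kappa\leq2^{\kappa}$, and by a theorem of Mitchell
\cite{Mit} the second inequality is consistently strict, for instance
at $\kappa=\aleph_1$. The size of the gap is limited by the following result.

\begin{fact}[{\cite[Theorem 2.10]{CS}}]\label{fac:CS}
Every infinite cardinal $\kappa$ satisfies
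$2^{\kappa}\leq\ded(\ded(\ded(\ded\kappa)))$.
\end{fact}

The argument of Chernikov and Shelah, which is the only one we know of,
is a case analysis along the sequence of cardinals at which the
continuum function jumps. It rests on three theorems of PCF theory: two
on the existence of trees with many branches (\cite[4.3]{Sh410} and
\cite[3.4]{Sh430}), and the inverse monotonicity of the pseudo-power
$\pp$ \cite[II.2.3]{ShCA}.

Here we prove Fact \ref{fac:CS} from scratch, and obtain
$2^{\kappa}\leq\ded(\ded\kappa)$ (Theorem \ref{thm:main}). In view of
Mitchell's theorem, the least number of iterations asked for in
\cite[Problem 2.12]{CS} is therefore two. If all the suprema are to be
attained, three steps suffice in place of six (Corollary
\ref{cor:attained}). This last statement supplies the set theory needed
for the Hanf number computations in \cite[Sections 3 and 4]{CS}.

The proof works with a single invariant, the covering number
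$c(\lambda)=\cf([\lambda]^{\leq\kappa},\subseteq)$. We show that
$c(\lambda)\leq\ded\lambda$ whenever $\lambda\geq\kappa^{\aleph_0}$,
because at a least counterexample a cofinal family could be arranged as
the branches of a tree with $\lambda$ nodes. For $\lambda$ roughly
$\ded\kappa$, this bound lets us distribute the branches of a full
binary tree among at most $\ded\lambda$ subtrees of size $\lambda$, and
then it remains to count them.

Although no result of PCF theory is invoked, several ideas come from
Shelah's work on it. The descent in Lemma \ref{lem:product} is the one
behind his ``cov vs.\ pp'' theorem \cite[II.5.4]{ShCA}; Eisworth
\cite{Eis} has a recent treatment without elementary submodels. Lemma
\ref{lem:directed} is known, as it combines the directedness of the
pcf ideals with the equality $\cf\prod A=\max\pcf A$ (see \cite{AM}).
We prove it in one step, adapting the usual proof of directedness.
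Golshani \cite[Lemma 1.2]{Gol} proves it directly for countable $A$
above the continuum, but no such bound on $2^{|A|}$ is available to us.
Lemma \ref{lem:sparse} is a stripped-down form of Shelah's construction
of strongly increasing sequences (see \cite{AM}), and produces a sparse
family in the sense of \cite{KMS}. Proposition \ref{prop:transfer} is
our substitute for inverse monotonicity. Counting branches through
smaller subtrees goes back to Baumgartner \cite{Baum}, and the relation
of trees to covering numbers and pcf is developed in
\cite{Sh410,Sh430} and \cite[\S2]{Sh589}.

\section{On covering numbers and branches}

We work in ZFC and fix an infinite cardinal $\kappa$. A set is called
\emph{small} if it has size at most $\kappa$.

\subsection{On $c(\mu)$}

\begin{defn}
A \emph{$\kappa$-cover} of a set $Z$ is a family of subsets of $Z$ such
that every small subset of $Z$ is contained in one of them. For a
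cardinal $\mu$, let $c(\mu)$ be the least size of a $\kappa$-cover of
$\mu$ by small sets.
\end{defn}

The function $c$ is non-decreasing, and $c(\kappa)=1$. For a set $A$ of
limit ordinals, $\prod A$ is the set of functions $f$ on $A$ with
$f(a)<a$ for all $a\in A$. It is ordered pointwise, and $\cf\prod A$ is
the least size of a cofinal subset. If $J$ is an ideal on $A$, then
$f\leq_J g$ (respectively $f<_J g$) means that $f(a)\leq g(a)$
(respectively $f(a)<g(a)$) for all $a$ outside a set in $J$.

In the next three lemmas, $\mu$ and $\nu$ are cardinals such that
\[
\mu>\kappa\quad\text{and}\quad c(\nu)>\mu^{\aleph_0}.
\]
Our aim is to show that $c(\mu)\leq c(\nu)$, even when $\mu$ is much
larger than $\nu$.

\begin{lem}\label{lem:product}
There is a small set $A\subseteq\nu+1$ of ordinals of cofinality
$>\kappa^+$ such that $\cf\prod A>\mu$.
\end{lem}

\begin{proof}
Suppose not. The product of a small set of ordinals of cofinality
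exactly $\kappa^+$ has cofinality at most $\kappa^+\leq\mu$. Hence for
each small $Y\subseteq\nu+1$ we can fix a cofinal set
\[
F_Y\subseteq\prod\{a\in Y:\cf a>\kappa\}
\]
of size at most $\mu$. For each $a\leq\nu$ with $\cf a\leq\kappa$ fix a
small cofinal set $e_a\subseteq a$ (so $e_a$ contains the predecessor of
$a$, if there is one). Consider all sequences
$\langle Y_n:n<\omega\rangle$ of small sets in which $Y_0=\{\nu\}$ and
\[
Y_{n+1}=Y_n\cup\ran f_n\cup\bigcup\{e_a:a\in Y_n,\ \cf a\leq\kappa\}
\quad\text{for some }f_n\in F_{Y_n}.
\]
There are at most $\mu^{\aleph_0}$ of them. We reach a contradiction by
showing that the sets $\nu\cap\bigcup_nY_n$ form a $\kappa$-cover of $\nu$.

Given a small $X\subseteq\nu$, choose each $f_n$ so that
$f_n(a)\geq\sup(X\cap a)$ on its domain. Let $x\in X$, and let $a_n$ be
the least element of $Y_n$ which is $\geq x$. If $a_n>x$, then
$Y_{n+1}$ meets $[x,a_n)$, either in $f_n(a_n)$ or in a point of
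$e_{a_n}$, and so $a_{n+1}<a_n$. This cannot happen for every $n$. Thus
$x\in\bigcup_nY_n$.
\end{proof}

Fix such a set $A$. Note that $\prod A$ is closed under pointwise
suprema of at most $\kappa^+$ functions, and that
\[
J=\Bigl\{B\subseteq A:\cf\prod B\leq\mu\Bigr\}
\]
is an ideal with $A\notin J$.

\begin{lem}\label{lem:directed}
Every subset of $\prod A$ of size at most $\mu$ has a $\leq_J$-upper
bound in $\prod A$.
\end{lem}

\begin{proof}
Otherwise take an unbounded family of least size $\tau\leq\mu$.
Replacing its members one at a time by upper bounds, we get an unbounded
$\leq_J$-increasing sequence $\langle f_\alpha:\alpha<\tau\rangle$. Its
cofinal subsequences are also unbounded, so $\cf\tau>\kappa^+$. For
$\alpha<\beta<\tau$ the set
$E_{\alpha,\beta}=\{a:f_\alpha(a)>f_\beta(a)\}$ lies in $J$. So there is
$H\subseteq\prod A$ of size at most $\mu$ which contains every
$f_\alpha$, is closed under finite pointwise maxima, and restricts to a
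cofinal subset of $\prod E_{\alpha,\beta}$ for all $\alpha<\beta<\tau$.

We build a pointwise non-decreasing sequence
$\langle g_\xi:\xi<\kappa^+\rangle$ in $\prod A$, starting from $g_0=0$
and taking suprema at limits. As $g_\xi$ is not an upper bound, there
is $\alpha_\xi<\tau$ with
\[
B_\xi=\{a:g_\xi(a)<f_{\alpha_\xi}(a)\}\notin J.
\]
Then $\cf\prod B_\xi>|H|$, so we can choose $g_{\xi+1}\geq g_\xi$ such
that no member of $H$ is $\geq g_{\xi+1}$ everywhere on $B_\xi$.

Let $\beta<\tau$ be above all the $\alpha_\xi$. Given $\xi$, take
$h\in H$ such that $h\geq f_\beta$ everywhere and $h\geq g_{\xi+1}$ on
$E_{\alpha_\xi,\beta}$. There is $a_\xi\in B_\xi$ with
$h(a_\xi)<g_{\xi+1}(a_\xi)$. Necessarily
$a_\xi\notin E_{\alpha_\xi,\beta}$, and so
\[
g_\xi(a_\xi)<f_{\alpha_\xi}(a_\xi)\leq f_\beta(a_\xi)<g_{\xi+1}(a_\xi).
\]
For a fixed $a$, at most one $\xi$ satisfies
$g_\xi(a)<f_\beta(a)<g_{\xi+1}(a)$. Hence the $a_\xi$ are $\kappa^+$
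distinct elements of the small set $A$, a contradiction.
\end{proof}

\begin{lem}\label{lem:sparse}
There are $f_\beta\in\prod A$ for $\beta<\mu$ such that, for every small
$X\subseteq\nu$, the set $S_X=\{\beta<\mu:\ran f_\beta\subseteq X\}$ is small.
\end{lem}

\begin{proof}
For each $\delta\leq\mu$ of cofinality $\kappa^+$ fix any cofinal set
$C_\delta\subseteq\delta$ of order type $\kappa^+$. Using Lemma
\ref{lem:directed} and adding $1$, choose $f_\beta$ recursively to be
$<_J$-above all $f_\alpha$ with $\alpha<\beta$ and all of the at most
$\mu$ functions
\[
h_{\delta,\beta}=\sup\{f_\gamma:\gamma\in C_\delta\cap\beta\}.
\]

Suppose that $X$ is small and $S_X$ is not. Let $\delta$ be the supremum
of the first $\kappa^+$ elements of $S_X$. Choose
$\beta_\xi\in S_X\cap\delta$ and $\gamma_\xi\in C_\delta$ for
$\xi<\kappa^+$ so that $\beta_\xi<\gamma_\xi$, and
$\gamma_\eta<\beta_\xi$ for all $\eta<\xi$. Since $A\notin J$, there is
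$a_\xi\in A$ with
\[
h_{\delta,\beta_\xi}(a_\xi)<f_{\beta_\xi}(a_\xi)<f_{\gamma_\xi}(a_\xi).
\]
If $\eta<\xi$ and $a_\eta=a_\xi=a$, then
\[
f_{\beta_\eta}(a)<f_{\gamma_\eta}(a)\leq h_{\delta,\beta_\xi}(a)<f_{\beta_\xi}(a).
\]
So $\xi\mapsto(a_\xi,f_{\beta_\xi}(a_\xi))$ is an injection of
$\kappa^+$ into the small set $A\times X$, a contradiction.
\end{proof}

\begin{prop}\label{prop:transfer}
If $\mu>\kappa$ and $c(\nu)>\mu^{\aleph_0}$, then $c(\mu)\leq c(\nu)$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be a $\kappa$-cover of $\nu$ by small sets, and take
$f_\beta$ and $S_X$ from Lemma \ref{lem:sparse}. If $Z\subseteq\mu$ is
small, then some $X\in\mathcal C$ contains
$\bigcup_{\beta\in Z}\ran f_\beta$, that is, $Z\subseteq S_X$. So
$\{S_X:X\in\mathcal C\}$ is a $\kappa$-cover of $\mu$ by small sets.
\end{proof}

\subsection{Bounding covering numbers by $\ded$}

A \emph{tree} is a partial order in which the predecessors of each
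element are well-ordered. No root is required, so subsets and disjoint
unions of trees are trees. A \emph{branch} is a downward closed chain,
not necessarily maximal.

\begin{defn}
Let $\Br(T)$ be the set of small branches of a tree $T$. For
$\lambda\geq\kappa$, put
\[
d(\lambda)=\sup\{|\Br(T)|:T\text{ is a tree and }|T|\leq\lambda\}.
\]
\end{defn}

The function $d$ is non-decreasing, and has the following standard properties.

\begin{lem}\label{lem:trees}
Let $\lambda\geq\kappa$ and let $T$ be any tree.
\begin{enumerate}
\item $\lambda^{\aleph_0}\leq d(\lambda)$.
\item A subset of $T$ of size at most $\lambda$ contains at most
$d(\lambda)$ small branches of $T$.
\item If the supremum $d(\lambda)$ is not attained, then $\cf d(\lambda)>\kappa$.
\item Some linear order of size $|T|$ has at least $|\Br(T)|$ cuts. In
particular, $d(\lambda)\leq\ded\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
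For (1), use the tree ${}^{<\omega}\lambda$. For (2), a branch of $T$
contained in $X\subseteq T$ is a branch of the tree $X$. For (3), if
$\cf d(\lambda)\leq\kappa$ then a disjoint union of at most $\kappa$
trees attains the supremum.

For (4), fix a well-ordering of $T$ extending the tree order. Order the
branches lexicographically: $b<b'$ if the first element $t$ of their
symmetric difference lies in $b'$. In that case
$\hat t=\{s:s\leq_Tt\}$ is the part of $b'$ up to and including $t$ in
the well-ordering, so $b<\hat t\leq b'$. Thus distinct branches define
distinct cuts of $\{\hat t:t\in T\}$.
\end{proof}

\begin{prop}\label{prop:cover}
If $\lambda\geq\kappa^{\aleph_0}$, then $c(\lambda)\leq d(\lambda)$.
\end{prop}

\begin{proof}
Otherwise let $\mu\leq\lambda$ be least with $c(\mu)>d(\lambda)$. Then
$\mu>\kappa$. Also $\theta=\cf\mu\leq\kappa$, as otherwise every small
subset of $\mu$ is bounded and
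$c(\mu)\leq\sum_{\alpha<\mu}c(|\alpha|)\leq d(\lambda)$. Fix an
increasing sequence of cardinals $\langle\mu_i:i<\theta\rangle$ cofinal
in $\mu$, and for each $i$ a $\kappa$-cover $\mathcal C_i$ of $\mu_i$
consisting of $c(\mu_i)$ small sets. As $c(\mu_i)<c(\mu)$, Proposition
\ref{prop:transfer} gives:

\smallskip
\noindent$(*)_1$\quad $|\mathcal C_i|\leq\mu^{\aleph_0}$ for all $i<\theta$.
\smallskip

We need two more observations.

\smallskip
\noindent$(*)_2$\quad $\mu^{\aleph_0}\leq\lambda$.
\smallskip

This is clear if $\mu\leq\kappa^{\aleph_0}$, so assume
$\kappa^{\aleph_0}<\mu$. The sets ${}^{\omega}X$ with $X\in\mathcal C_i$
have size at most $\kappa^{\aleph_0}$ and form a $\kappa$-cover of
${}^{\omega}\mu_i$. Hence
\[
c(\mu_i^{\aleph_0})\leq c(\mu_i)\cdot c(\kappa^{\aleph_0})\leq d(\lambda)<c(\mu),
\]
and so $\mu_i^{\aleph_0}<\mu$. Moreover $\theta>\omega$, since otherwise
the unions of one set from each $\mathcal C_i$ would show that
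$c(\mu)\leq\mu^{\aleph_0}\leq d(\lambda)$, by $(*)_1$ and Lemma
\ref{lem:trees}(1). Therefore
$\mu^{\aleph_0}=\sum_{i<\theta}\mu_i^{\aleph_0}=\mu\leq\lambda$.

\smallskip
\noindent$(*)_3$\quad Let $\mathcal D$ consist of the small
$X\subseteq\mu$ such that, for every $i<\theta$, the set $X\cap\mu_i$ is
a countable union of members of $\mathcal C_i$. Then $\mathcal D$ is a
$\kappa$-cover of $\mu$.
\smallskip

Indeed, given a small $X_0\subseteq\mu$, recursively choose
$Y_{n,i}\in\mathcal C_i$ containing $X_n\cap\mu_i$ and put
$X_{n+1}=\bigcup_{i<\theta}Y_{n,i}$. Then $X=\bigcup_{n<\omega}X_n$ is
small, contains $X_0$, and satisfies $X\cap\mu_i=\bigcup_{n<\omega}Y_{n,i}$
for every $i$.

\smallskip
Now let $T=\{(i,X\cap\mu_i):i<\theta,\ X\in\mathcal D\}$, where $(i,Y)$
is below $(j,Z)$ if $i<j$ and $Y=Z\cap\mu_i$. By $(*)_1$ and $(*)_2$ this
tree has at most $\mu^{\aleph_0}\leq\lambda$ nodes. Distinct sets
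$X\in\mathcal D$ give distinct small branches
$\{(i,X\cap\mu_i):i<\theta\}$. So $(*)_3$ yields
$c(\mu)\leq|\mathcal D|\leq d(\lambda)$, a contradiction.
\end{proof}

\subsection{Bounding $2^{\kappa}$ by two iterations of $\ded$}

\begin{thm}\label{thm:main}
For every infinite cardinal $\kappa$ we have
$2^{\kappa}\leq d(d(\kappa))\leq\ded(\ded\kappa)$.
\end{thm}

\begin{proof}
The second inequality follows from Lemma \ref{lem:trees}(4). For the
first, put $\lambda=d(\kappa)$ and $\rho=d(\lambda)$. Since
$\lambda\geq\kappa^{\aleph_0}$, Proposition \ref{prop:cover} gives
$c(\lambda)\leq\rho$. Call a set \emph{good} if it has a $\kappa$-cover
consisting of at most $\rho$ sets, each of size at most $\lambda$. Any
set which injects into a good set is good.

If $T$ is a tree of size at most $\lambda$, then $\Br(T)$ is good. To see
this, let $X$ range over a $\kappa$-cover of $T$ by at most $\rho$ small
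sets. The union of a small set of small branches is small, so the sets
$\{b\in\Br(T):b\subseteq X\}$ form a $\kappa$-cover of $\Br(T)$. By Lemma
\ref{lem:trees}(2), each has size at most $d(\kappa)=\lambda$.

It follows that $\rho$ is good. This is immediate if the supremum
$d(\lambda)$ is attained. If not, then every ordinal $\alpha<\rho$ is
good and $\cf\rho>\kappa$ by Lemma \ref{lem:trees}(3), so the union of the
covers of these ordinals is as required.

Suppose that $2^{\kappa}>\rho$, and let $\theta\leq\kappa$ be least with
$2^{\theta}>\rho$. The tree ${}^{<\theta}2$ has at most $\rho$ nodes, so
it is good. Each of its $2^{\theta}$ branches of length $\theta$ is
small, and thus lies in a member of the cover. By Lemma
\ref{lem:trees}(2), each member contains at most $d(\lambda)=\rho$ of
them. Hence $2^{\theta}\leq\rho\cdot\rho=\rho$, a contradiction.
\end{proof}

Since $\lambda\leq\ded\lambda$ for all infinite $\lambda$, Fact
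\ref{fac:CS} follows. We also get a version without suprema, which
strengthens \cite[Corollary 2.11]{CS}.

\begin{cor}\label{cor:attained}
There are linear orders $I_0,I_1,I_2$ such that $|I_0|\leq\kappa$, the
order $I_j$ has at least $|I_{j+1}|$ cuts for $j=0,1$, and $I_2$ has at
least $2^{\kappa}$ cuts.
\end{cor}

\begin{proof}
By Lemma \ref{lem:trees}(4) it is enough to find trees $T_0,T_1,T_2$
with the corresponding numbers of small branches. Let
$\lambda=d(\kappa)$, let $\theta$ be least with $2^{\theta}=2^{\kappa}$,
and put $T_2={}^{<\theta}2$. For each cardinal $\sigma<\theta$ we have
$2^{\sigma}<d(\lambda)$ by Theorem \ref{thm:main}, so some tree
$U_\sigma$ of size at most $\lambda$ has at least $2^{\sigma}$ small
branches. The disjoint union $T_1$ of these trees has size at most
$\lambda$, and has at least $\sup_{\sigma<\theta}2^{\sigma}=|T_2|$ small branches.

If the supremum $d(\kappa)$ is attained, let $T_0$ attain it. Otherwise
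$\cf\lambda>\kappa$, so every small subset of $\lambda$ is bounded, and
Lemma \ref{lem:trees}(2) gives
\[
d(\lambda)\leq\lambda\cdot\sup_{\kappa\leq\nu<\lambda}d(\nu)
=\sup_{\kappa\leq\nu<\lambda}d(\nu).
\]
We may then take every $U_\sigma$ of size less than $\lambda$. This makes
$|T_1|<\lambda=d(\kappa)$, so again a suitable $T_0$ exists.
\end{proof}

\begin{problem}
Do two linear orders always suffice in Corollary \ref{cor:attained}?
\end{problem}

\begin{thebibliography}{KMS14}

\bibitem[AM10]{AM} U. Abraham and M. Magidor, \emph{Cardinal
arithmetic}, in: Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem[Bau76]{Baum} J. E. Baumgartner, \emph{Almost-disjoint sets, the
dense set problem and the partition calculus}, Ann. Math. Logic
\textbf{9} (1976), 401--439.

\bibitem[CKS16]{CKS} A. Chernikov, I. Kaplan and S. Shelah, \emph{On
non-forking spectra}, J. Eur. Math. Soc. \textbf{18} (2016), 2821--2848.

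\bibitem[CS16]{CS} A. Chernikov and S. Shelah, \emph{On the number of
Dedekind cuts and two-cardinal models of dependent theories}, J. Inst.
Math. Jussieu \textbf{15} (2016), 771--784. Numbering as in arXiv:1308.3099.

\bibitem[Eis26]{Eis} T. Eisworth, \emph{Covering numbers and pcf
theory}, arXiv:2611.17157.

\bibitem[Gol26]{Gol} M. Golshani, \emph{Shelah's bounds at
$\aleph_\omega$}, arXiv:2612.14263.

\bibitem[KMS14]{KMS} M. Kojman, D. Milovich and S. Spadaro,
\emph{Noetherian type in topological products}, Israel J. Math.
\textbf{202} (2014), 195--225.

\bibitem[Mit72]{Mit} W. Mitchell, \emph{Aronszajn trees and the
independence of the transfer property}, Ann. Math. Logic \textbf{5}
(1972), 21--46.

\bibitem[She93]{Sh410} S. Shelah, \emph{More on cardinal arithmetic},
Arch. Math. Logic \textbf{32} (1993), 399--428.

\bibitem[She94]{ShCA} S. Shelah, \emph{Cardinal Arithmetic}, Oxford
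Logic Guides 29, Oxford University Press, 1994.

\bibitem[She96]{Sh430} S. Shelah, \emph{Further cardinal arithmetic},
Israel J. Math. \textbf{95} (1996), 61--114.

\bibitem[She00]{Sh589} S. Shelah, \emph{Applications of PCF theory},
J. Symbolic Logic \textbf{65} (2000), 1624--1674; arXiv:math/9804155.

\end{thebibliography}

\end{document}
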